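\documentclass[12pt]{amsart}
\usepackage[textheight=240mm, textwidth=169mm, top=20mm, centering]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\DB}{\underline{\Omega}^{0}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
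\newcommand{\levi}{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Nakano nef direct image sheaves]
{Nakano nefness of direct image sheaves under\\ K\"ahler morphisms with Du Bois fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a flat proper K\"ahler morphism with Du Bois fibers over a complex manifold, for example a weakly semi-stable one, and let $M$ be a Nakano semi-positive vector bundle on $X$. We prove that the sheaves $R^if_*M^*$ are locally free and that their duals carry smooth Hermitian metrics whose Nakano curvature has arbitrarily small negative part. For Cohen--Macaulay fibers, these duals are the higher direct images of $K_{X/Y}\ot M$. This strengthens a theorem of Fujino and Takayama. The negative part cannot be removed, even for stable curves of genus two.
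\end{abstract}

\maketitle

\section{Introduction}

Direct images of adjoint bundles under smooth K\"ahler morphisms are Nakano semi-positive \cite{Be09}, \cite{MT08}. This paper determines how much of this property survives at singular fibers. We prove the following.

\begin{thm}\label{mt}
Let $f:X\to Y$ be a flat, proper, surjective, locally K\"ahler map from a complex space to a connected complex manifold, and put $n=\dim X-\dim Y$. Let $D\subset X$ be a closed subspace, possibly empty, which is flat over $Y$. Suppose that all fibers of $X$ and of $D$ have Du Bois singularities. Let $(M,h)$ be a Nakano semi-positive vector bundle on $X$, and let $i\ge0$.

{\rm(1)} The sheaf $R^if_*(\CI_D\ot M^*)$ is locally free and commutes with base change.

{\rm(2)} Suppose that $f$ is K\"ahler, or that $D=\emptyset$ and $i=n$. Then
$$E:=\big(R^if_*(\CI_D\ot M^*)\big)^*$$
is Nakano nef.

{\rm(3)} Suppose in {\rm(2)} that $D=\emptyset$ and that $f$ is smooth over the complement of a proper analytic subset $B\subset Y$. Then the metrics in Definition \ref{nnef} can be taken equal to the Hodge metric outside any given neighborhood of $B$.
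\end{thm}

Let $K_{X/Y}$ be the relative dualizing sheaf. By duality, $E=f_*(K_{X/Y}\ot M)$ if $D=\emptyset$ and $i=n$. If the fibers are Cohen--Macaulay of pure dimension $n$ and $D$ is a Cartier divisor, then $E=R^{n-i}f_*(K_{X/Y}(D)\ot M)$.

For a Hermitian metric $g$ and a real $(1,1)$-form $\gamma$, we write $\Theta_g\ge\gamma$ if the curvature of $g$ is at least $\gamma\ot\mathrm{Id}$ in the sense of Nakano.

\begin{dfn}[{cf.~\cite{dC}}]\label{nnef}
Let $\w$ be a Hermitian form on a complex manifold $Y$. A vector bundle $E$ on $Y$ is {\it Nakano nef} if, for each open set $W\Subset Y$ and each $\ep>0$, the bundle $E|_W$ has a smooth Hermitian metric $g_\ep$ with $\Theta_{g_\ep}\ge-\ep\w$.
\end{dfn}

The closest earlier result is the theorem of Fujino and Takayama \cite[Theorem 1.1]{FT}. They assume that $f$ is weakly semi-stable, with strict toroidal structures or with quotient singularities. They prove local freeness, a logarithmic bound for the $L^2$-metric on $E=f_*(K_{X/Y}\ot M)$, and as a consequence the metric nefness of the line bundle $\CO_{\BP(E)}(1)$. In their setting Theorem \ref{mt} gives the following, with neither of the two extra assumptions.

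\begin{cor}\label{wss}
Let $f:X\to Y$ be a surjective, weakly semi-stable, locally K\"ahler morphism, and let $M$ be Nakano semi-positive. Then $f_*(K_{X/Y}\ot M)$ is Nakano nef. If $f$ is K\"ahler, then $R^qf_*(K_{X/Y}\ot M)$ is Nakano nef for every $q$.
\end{cor}

Nakano nefness of $E$ implies metric nefness of $\CO_{\BP(E)}(1)$, and it is strictly stronger. For instance, $T_{\BP^2}(-1)$ is globally generated, but it is not Nakano nef because $H^1(\BP^2,K_{\BP^2}\ot T_{\BP^2})\neq0$. Even an ample bundle need not have a Griffiths semi-positive metric \cite{DX}. For projective families we also obtain the following.

\begin{cor}\label{proj}
Let $f:X\to Y$ be a flat projective morphism with Du Bois fibers onto a smooth projective variety, and let $L$ be a line bundle on $X$.

{\rm(1)} If $L$ is nef and $f$-semi-ample, then $(R^if_*L^{-1})^*$ is Nakano nef for every $i$.

{\rm(2)} If $L$ is ample, then $f_*(K_{X/Y}\ot L)$ is zero or has a smooth Nakano positive metric.

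{\rm(3)} If $f$ is a family of stable varieties, $k\ge1$, and $(k-1)K_{X/Y}$ is Cartier, then $f_*\CO_X(kK_{X/Y})$ is Nakano nef.
\end{cor}

One would like to take $\ep=0$. We show in \S\ref{ex} that this is impossible, already for a weakly semi-stable family of curves with $M$ trivial. We also show that Nakano nefness of $M$ is not a sufficient hypothesis, and that ``K\"ahler'' cannot be weakened to ``locally K\"ahler'' for higher direct images.

We recall some other related work. For trivial $M$ and algebraic $f$, local freeness is due to Du Bois and Jarraud (see \cite{DuB}). Nefness theorems for Hodge bundles of singular or logarithmic families are proved in \cite{FF14}, \cite{Fn18} and \cite{Pa}, and the Lelong numbers of Hodge metrics are studied in \cite{FF19} and \cite{Br}. Semi-positivity of twisted direct images with respect to {\it singular} metrics is proved in \cite{MT09}, \cite{IMW} and \cite{QZZ}.

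The proof of Theorem \ref{mt} has two parts. The first is geometric. The general fiber may be reducible, and then $E$ need not have any semi-positive singular metric with vanishing Lelong numbers. We construct a filtration of $E$ by subbundles whose graded pieces do have such metrics. It plays the role of the weight filtration, although the twist by $M$ leaves no variation of Hodge structure. The second part is the following higher rank form of Demailly's regularization \cite{D92}.

\begin{thm}\label{reg}
Let $E$ be a vector bundle on a complex manifold $Y$, let $B\subset Y$ be a nowhere dense closed analytic subset, and let $\gamma$ be a continuous real $(1,1)$-form on $Y$. Let $g$ be a smooth metric on $E|_{Y\sm B}$ such that
\begin{itemize}
\item[(a)] $\Theta_g\ge\gamma$ on $Y\sm B$,
\item[(b)] locally on $Y$, $g$ is bounded from below by a smooth metric on $E$, and
\item[(c)] the local weights $-\log\det g$, which are quasi-psh by {\rm(a)} and {\rm(b)}, have vanishing Lelong numbers everywhere.
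\end{itemize}
Then, for each open set $W\Subset Y$, each neighborhood $U$ of $B$ and each $\ep>0$, there is a smooth metric $g_\ep$ on $E|_W$ with $\Theta_{g_\ep}\ge\gamma-\ep\w$ and $g_\ep=g$ on $W\sm U$.
\end{thm}

The recent preprint \cite{EA} constructs equisingular approximations of singular Griffiths and Nakano semi-positive metrics, using bundles of Bergman spaces in the Nakano case. We have not compared the statements in detail. Theorem \ref{reg} may overlap with that work, and we claim no priority for it. We give an independent proof, by convolving $g$ with a slowly decaying kernel. The choice of kernel is suggested by Berndtsson's complex Pr\'ekopa theorem \cite{Be98}.

Local freeness is proved in \S\ref{free}. After two lemmas on psh functions in \S\ref{prelim}, we prove Theorem \ref{reg} in \S\ref{smooth}. In \S\ref{main} we construct the filtration and finish the proofs of Theorem \ref{mt} and its corollaries. The examples are in \S\ref{ex}.

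A map $f$ is {\it locally K\"ahler} if the preimages of small open sets are K\"ahler. It is {\it K\"ahler} if it has a relative K\"ahler form, that is, a $(1,1)$-form with smooth local potentials which becomes K\"ahler, locally over $Y$, after adding the pull-back of a K\"ahler form. On a singular space $X$, the metric $h$ is smooth on $X$ and its curvature is tested on $X_{reg}$. Semi-positivity is then preserved by all pull-backs \cite[Lemma 6.4]{FT}. We put $m=\dim Y\geq 1$, and normalize Lelong numbers by $\nu(\log|z|,0)=1$.

\section{Du Bois families and local freeness}\label{free}

We work in the setting of Theorem \ref{mt}. We freely replace $Y$ by a relatively compact connected open subset, so that all resolutions below are projective.

We use the degree zero Du Bois complex $\DB_X$, which depends only on $X_{red}$. See \cite{DuB}, \cite{GNPP}, and \cite[\S4]{GN} for complex spaces. The space $X$ is {\it Du Bois} if $\CO_X\to\DB_X$ is a quasi-isomorphism. Manifolds and normal crossing divisors are Du Bois. For a closed subspace $T\subset X$, put $\DB_{X,T}=\mathrm{Cone}(\DB_X\to\DB_T)[-1]$. If $\mu:X'\to X$ is proper and is an isomorphism over $X\sm T$, then
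\begin{equation}\label{exc}
\DB_{X,T}\simeq R\mu_*\DB_{X',\mu^{-1}(T)}.
\end{equation}

The next lemma is due to Kov\'acs and Schwede \cite{KS} for algebraic varieties. We repeat their argument, replacing its one global step by Saito's strictness theorem as in \cite{MP}.

\begin{lem}\label{KS}
Let $X$ be a reduced complex space and $t$ a holomorphic function which is not a zero divisor. If $X_0=\{t=0\}$ is Du Bois, then $X$ is Du Bois near $X_0$.
\end{lem}

\begin{proof}
Embed $X$ locally as a nowhere dense subspace of a polydisc $P$, and put $\BD=R\mathcal Hom(-,K_P)$. Let $Q$ be the cone of $\BD\DB_X\to\BD\CO_X$. We must show that $Q$ is acyclic along $X_0$.

Let $\mu:P'\to P$ be a projective log resolution of $(P,X)$ which is an isomorphism over $P\sm X$, and put $T=\mu^{-1}(X)_{red}$. By \eqref{exc}, $\DB_{P,X}=R\mu_*\CO(-T)$. Take $T'\ge T$ supported on $T$ with $-T'$ sufficiently $\mu$-ample. Then $R\mu_*\CO(-T')$ is a subsheaf of $\CI_X$, and duality gives maps
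$$R^j\mu_*K_{P'}(T)=\CH^j(\BD\DB_{P,X})\longrightarrow\CH^j(\BD\CI_X)\longrightarrow R^j\mu_*K_{P'}(T').$$
Their composition is injective. Indeed, $K_{P'}(T)$ is the lowest Hodge piece of the mixed Hodge module $K_{P'}(*T)$, so $R^j\mu_*K_{P'}(T)$ injects into $\CH^j\mu_+K_{P'}(*T)$ by strictness \cite[Theorem 2.14]{Sa}, and this injection factors through $R^j\mu_*K_{P'}(T')$. The cone of $\BD\DB_{P,X}\to\BD\CI_X$ is $Q[1]$, and $\BD\CI_X\to Q[1]$ factors through $\BD\CO_X[1]$. Hence $\CH^j(\BD\CO_X)\to\CH^j(Q)$ is surjective for all $j$.

Write $A/t$ for the cone of multiplication by $t$ on a complex $A$. The composition $\CO_{X_0}\to\DB_X/t\to\DB_{X_0}$ is an isomorphism. Dually, $(\BD\CO_X)/t\to Q/t$ is zero on cohomology. By the surjectivity just proved, $\CH^j(Q)\to\CH^j(Q/t)$ is zero. Thus $\CH^j(Q)=t\,\CH^j(Q)$, and Nakayama's lemma applies.
\end{proof}

\begin{notation}\label{hyper}
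Choose a cubical hyperresolution of the inclusion $D\to X$ (\cite[Expos\'e I]{GNPP}). Let $D^{(\bullet)}\to X^{(\bullet)}$ be the associated map of semi-simplicial manifolds, and put $V^p=X^{(p)}\sqcup D^{(p-1)}$. These are finitely many manifolds with projective maps $e:V^p\to X$. If $D=\emptyset$, we may assume that $\dim V^p\le\dim X-p$, and that over $X_{reg}$ the hyperresolution is just $V^0=X_{reg}$.

The signed sums of pull-backs along the structure maps define a differential from $V^p$ to $V^{p+1}$. Direct images from $V^\bullet$ are understood as total complexes. A hyperresolution is built by iterating squares as in \eqref{exc}, and the hypothesis of \eqref{exc} is stable under base change. Hence, for every $S\to Y$,
\begin{equation}\label{desc}
\DB_{X_S,D_S}\simeq Re_*\DB_{V^\bullet_S}.
\end{equation}
Let $B\subset Y$ be the union of the sets of critical values of the maps $V^p\to Y$. This is a proper analytic subset. Put $Y_0=Y\sm B$.
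\end{notation}

We next recall the Hodge metric. Let $\pi:Z\to S$ be a smooth proper map of manifolds, of relative dimension $d$, with a relative K\"ahler form $\w_Z$. Let $(M,h)$ be Nakano semi-positive on $Z$. If $Z$ is disconnected, we treat its components separately and take orthogonal sums. By \cite[Theorem 1.1]{MT08}, the sheaf $R^{d-j}\pi_*(K_{Z/S}\ot M)$ is locally free, and it is Nakano semi-positive for the {\it Hodge metric}, the $L^2$-norm of fiberwise harmonic representatives. These sheaves commute with base change. We give the dual bundle $R^j\pi_*M^*$ the dual metric.

Let $P^j(Z_s)$ be the space of $M$-valued holomorphic $j$-forms $\sigma$ on $Z_s$ with $D'_h\sigma=0$. By the Bochner--Kodaira--Nakano identity, the map
$$\sigma\longmapsto L\sigma=\frac{\sqrt{-1}^{\,j^2}}{(d-j)!}\,\w_Z^{d-j}\wedge\sigma$$
identifies $P^j(Z_s)$ with the space of harmonic $M$-valued $(d,d-j)$-forms. The $M^*$-valued $(0,j)$-form $\sigma^\dagger=h\overline\sigma$ is $\rdb$-closed, and
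\begin{equation}\label{pair}
\langle u,[L\sigma]\rangle=\int_{Z_s}u\wedge\sigma^\dagger\qquad\text{for }u\in H^{d-j}(Z_s,K_{Z_s}\ot M).
\end{equation}
By Serre duality, each class in $H^j(Z_s,M^*)$ therefore contains exactly one form $\sigma^\dagger$. Finally, if $s\mapsto[L\sigma_s]$ is a holomorphic section, then $\sigma_s$ depends holomorphically on $s$. This is Takegoshi's theorem \cite[5.2]{Tk}; see also \cite{MT08}.

\begin{lem}\label{par}
Let $\pi':Z'\to S$ be another such family, and $a:Z'\to Z$ a map over $S$. Then $a^*:R^j\pi_*M^*\to R^j\pi'_*a^*M^*$ is parallel for the Chern connections. In particular, if $S$ is connected, the Hodge metrics of two relative K\"ahler forms are bounded by constant multiples of each other.
\end{lem}

\begin{proof}
Pull-back maps $P^j(Z_s)$ to $P^j(Z'_s)$ and commutes with $\dagger$. The map $[L\sigma]\mapsto[L'a^*\sigma]$ is holomorphic by Takegoshi's theorem. By \eqref{pair} it is the metric adjoint of the transpose of $a^*$. A holomorphic bundle map whose adjoint is holomorphic is parallel. For the last assertion take $a=\mathrm{id}$.
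\end{proof}

Restriction of harmonic forms to strata is used in a similar way in \cite{CCM}.

\begin{lem}\label{ss}
Over $Y_0$, the spectral sequence
$$E_1^{p,j}=R^j(fe)_*(V^p,M^*)\Longrightarrow R^{p+j}(fe)_*(V^\bullet,M^*)$$
degenerates at $E_2$. Its terms and its abutment are vector bundles which commute with base change. For any local choice of relative K\"ahler forms, $E_2^{p,j}$ with its subquotient metric is a parallel direct summand of $E_1^{p,j}$. In particular, its dual is Nakano semi-positive.
\end{lem}

\begin{proof}
By Lemma \ref{par}, $d_1$ is parallel. It thus has constant rank, and $E_2\cong\ker d_1\cap(\operatorname{im}d_1)^\perp$ is a parallel summand compatible with base change. On a fiber, the forms $\sigma^\dagger$ span a double subcomplex of the Dolbeault double complex of $(V_y^\bullet,M^*)$. It has the same $E_1$-term, and $\rdb$ vanishes on it. So $d_2,d_3,\dots$ vanish on every fiber, and hence successively on $Y_0$.
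\end{proof}

We now study degenerations. A {\it test disc} is a holomorphic map $\tau:\Delta\to Y$ from a disc with coordinate $t$, such that $\tau(\Delta^*)\subset Y_0$. We shrink $\Delta$ freely, and put
$$F^i_\tau=R^if_{\Delta*}(\CI_{D_\Delta}\ot M^*).$$
We call $\tau$ {\it split} if the monodromy around $0$ fixes every connected component of every $V^p_{\tau(t)}$. For any test disc $\tau$, the disc $\tau_N(t)=\tau(t^N)$ is split when $N$ is sufficiently divisible.

\begin{prop}\label{disc}
Let $\tau$ be a split test disc. The pull-back to $\Delta^*$ of the filtered bundle $R^i(fe)_*(V^\bullet,M^*)$ extends to a vector bundle $\widetilde F$ on $\Delta$, filtered by subbundles, with the following properties.

{\rm(1)} Near $0$, sections of $\Gr^p\widetilde F$ have bounded norm, and sections of $(\Gr^p\widetilde F)^*$ have square integrable norm.

{\rm(2)} The natural map on $\Delta^*$ extends to a map $F^i_\tau\to\widetilde F$ whose kernel is killed by $t^2$ and whose cokernel is killed by $t$.
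\end{prop}

\begin{proof}
Let $Z^p$ be a projective resolution of the closure of $V^p_{\Delta^*}$ in $V^p_\Delta$ which is an isomorphism over $\Delta^*$. We choose these by induction on $p$, so that the structure maps extend and the reduced central fiber $T^p\subset Z^p$ has simple normal crossings. Let $\pi:Z^\bullet\to\Delta$ be the projection, and put $\widetilde F=R^i\pi_*(Z^\bullet,M^*)$. Each $Z^p$ is K\"ahler. By Lemma \ref{par}, we may compute norms with a K\"ahler form on $Z^p$.

(1) Let $Z$ be a component of $Z^p$, of relative dimension $d$. It has connected fibers because $\tau$ is split. All the sheaves $R^q\pi_*(K_{Z/\Delta}\ot M)$ are torsion-free \cite{Tk}, hence free. By duality, $R^j\pi_*(Z,M^*)$ is the dual of $\mathcal E=R^{d-j}\pi_*(K_{Z/\Delta}\ot M)$.

By \cite[Theorem 1.1(2)]{MT09}, the metric induced on $\CO_{\BP(\mathcal E)}(1)$ extends over $t=0$ with semi-positive curvature. Thus sections of $\mathcal E^*$ are locally bounded. For a section $u$ of $\mathcal E$, represent $u\ot dt$ by a smooth $\rdb$-closed form $u'$ on $Z$. Harmonic forms minimize the norm, so $|u(t)|^2\le\int_{Z_t}|u'/dt|^2$. Hence $|u|^2$ is locally integrable on $\Delta$. A bounded holomorphic section of $\mathcal E^*$ on $\Delta^*$ therefore pairs with every such $u$ to an $L^2$ holomorphic function, and so it extends over $0$.

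Consequently, in the spectral sequence for $Z^\bullet$, the sheaf $E_1^{p,j}$ consists exactly of the locally bounded holomorphic sections of its restriction to $\Delta^*$. Parallel maps have constant norm, so they extend over $0$. Apply this to the projections of
$$E_1=\operatorname{im}d_1\oplus\big(\ker d_1\cap(\operatorname{im}d_1)^\perp\big)\oplus(\ker d_1)^\perp$$
and to the inverse of $d_1:(\ker d_1)^\perp\to\operatorname{im}d_1$. We find that $E_2$ is a direct summand of $E_1$ on all of $\Delta$, orthogonal over $\Delta^*$. In particular it is free. The higher differentials vanish on $\Delta^*$ by Lemma \ref{ss}, hence on $\Delta$. So $\Gr^p\widetilde F=E_2^{p,i-p}$, which proves (1).

(2) By Lemma \ref{KS}, the spaces $X_\Delta$ and $D_\Delta$ are Du Bois. Put $\CI=\CI_{D_\Delta}$. By flatness, $\CI/t\CI$ is the ideal of the central fiber of $D_\Delta$ in that of $X_\Delta$. Compare \eqref{desc} for $S=\Delta$ and for $S=\{0\}$, and then use \eqref{exc} for $Z^p\to V^p_\Delta$. This shows that pull-back gives a quasi-isomorphism
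$$t\CI\simeq Re_*\CO_{Z^\bullet}(-T^\bullet).$$
Consider the maps
$$R^i\pi_*\big(Z^\bullet,M^*(-T^\bullet)\big)=R^if_{\Delta*}(t\CI\ot M^*)\longrightarrow F^i_\tau\longrightarrow\widetilde F.$$
The first map and the composition each lie in a long exact sequence whose third terms are cohomology groups of central fibers. Their kernels and cokernels are thus killed by $t$, and (2) follows.
\end{proof}

The exponents in (2) do not grow when $\tau$ is replaced by $\tau_N$. We shall use this fact twice.

\begin{proof}[Proof of Theorem \ref{mt}\,{\rm(1)}]
As in \cite[\S2]{FT}, we reduce to curves. Given $y\in Y$, take a test disc with $\tau(0)=y$ such that the numbers $h^i(X_{\tau(t)},\CI_{D_{\tau(t)}}\ot M^*)$ have their generic values on $Y$ for $t\ne0$. By flat base change, $F^i_{\tau_N}$ is the pull-back of $F^i_\tau$ under $t\mapsto t^N$. For sufficiently divisible $N\ge3$, its torsion is killed by $t^2$, by Proposition \ref{disc}. So $F^i_\tau$ has no torsion at $0$, for every $i$. The dimensions of the fiber cohomology groups are then constant along $\tau$, and thus have their generic values at $y$. Since $\CI_D\ot M^*$ is flat over $Y$, Grauert's theorem \cite[III.4.12]{BS} completes the proof.
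\end{proof}

\section{Analytic preliminaries}\label{prelim}

In a holomorphic frame we regard a metric as a matrix, with $\langle u,v\rangle_g=v^*gu$. Subscripts $i,\bar j,\xi,\bar\xi$ on matrices and functions denote derivatives. The Nakano curvature form of $g$, evaluated on $u=\sum\rd/\rd z_i\ot u_i$, is
\begin{equation}\label{N}
N_g(u)=-\sum_{i,j}u_j^*\,g_{i\bar j}\,u_i+\Big|\sum_ig_iu_i\Big|^2_{g^{-1}}.
\end{equation}

\begin{notation}\label{loc}
Let $\BB_R\subset\BC^m$ be the ball of radius $R$, and put $\Omega=\BB_3$. Let $g\ge I$ be an $r\times r$ matrix on $\BB_4$ satisfying the hypotheses of Theorem \ref{reg} with $\gamma=0$. Put $H=g^{-1}$ and $\vph=\log\det H$. For each unit vector $v$, the function $\log v^*Hv$ extends as a psh function, and
$$\vph\le\log v^*Hv\le0 .$$
By Skoda's integrability theorem, $|g|\le e^{-\vph}\in L^p(\Omega)$ for all $p<\infty$. For small $\delta>0$ and $x\in\BB_1$, put
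$$\rho_\delta(w)=\frac{c_m\,\delta^{1/2}}{(\delta^2+|w|^2)^{m+1/4}},\qquad G_\delta(x)=\int_\Omega g(z)\rho_\delta(z-x)\,dz,$$
where $\int_{\BC^m}\rho_\delta=1$. Then $G_\delta$ is smooth, and $G_\delta\to g$ in $C^\infty_{loc}(\BB_1\sm B)$. Since $|w|\rho_\delta(w)\le c_m\delta^{1/2}|w|^{-2m+1/2}$, H\"older's inequality gives the second of the estimates
\begin{equation}\label{moment}
G_\delta\ge\tfrac12I,\qquad\int_\Omega|g(z)|\,|z-x|\,\rho_\delta(z-x)\,dz\le C\delta^{1/2}.
\end{equation}
\end{notation}

The next two lemmas will show that $G_\delta$ is asymptotically independent of the coordinates. Fix sequences $x_k\in\BB_1$ and $\delta_k\to0$, and let $\mu_k$ be the measure $\rho_{\delta_k}(z-x_k)\,dz$ on $\Omega$. Its mass is at most $1$ and tends to $1$.

\begin{lem}\label{scalar}
Let $u_k$ be psh functions on $\BB_4$ with $\vph\le u_k\le0$. There are constants $b_k$ such that $\|e^{\pm(u_k-b_k)}-1\|_{L^p(\mu_k)}\to0$ for all $1\le p<\infty$.
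\end{lem}

\begin{proof}
Put $S_k(t)=\sup_{|z-x_k|<t}u_k$ for $0<t\le1$. Let $b_k=S_k(\delta_k)$ and $v_k=u_k-b_k$. For every $p$ we have $t^{2m}e^{-pS_k(t)}\le C\int_\Omega e^{-p\vph}$. Hence $S_k(t)/\log t\to0$ as $t\to0$, uniformly in $k$. Fix $\eta>0$. Since $S_k\le0$ is convex in $\log t$, there is $t_0>0$, independent of $k$, with
$$0\le S_k(t')-S_k(t)\le\eta\log(t'/t)\qquad(t\le t'\le t_0).$$

For $\delta_k\le t\le t_0/2$, the psh function $v(w)=\eta^{-1}\big(u_k(x_k+tw)-S_k(2t)\big)$ satisfies $v\le0$ on $\BB_2$ and $\sup_{\BB_1}v\ge-\log2$. Such functions form a compact family. By the uniform version of Skoda's theorem (see \cite[4.4.5]{Ho}), we have $\int_{\BB_1}e^{-av}\le C_m$, where $a\in(0,1/4]$ and $C_m$ depend only on $m$. Therefore
$$t^{-2m}\int_{|z-x_k|<t}e^{a|v_k|/\eta}\,dz\le C_m(2t/\delta_k)^{1/4}.$$
We have $\rho_{\delta_k}(w)\le C(\delta_k/t)^{1/2}t^{-2m}$ for $|w|\ge t/2$, and for all $w$ if $t=\delta_k$. Summing over $t=2^l\delta_k$, we bound the integral of $e^{a|v_k|/\eta}d\mu_k$ over $\{|z-x_k|<t_0/4\}$ by a constant $C'_m$ depending only on $m$. The integral over the rest of $\Omega$ is at most
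$$C_\eta\,\delta_k^{1/2}\,e^{a|b_k|/\eta}\int_\Omega e^{-a\vph/\eta}.$$
This tends to $0$, because $b_k=o(\log\delta_k)$.

For $\eta<a/p$, H\"older's inequality now gives $\limsup\int e^{p|v_k|}d\mu_k\le(C'_m)^{p\eta/a}$. Let $\eta\to0$, and use $|e^{\pm v_k}-1|^p\le e^{p|v_k|}-1$.
\end{proof}

\begin{lem}\label{compare}
Let $\rho'_k$ be functions on $\Omega$ with $0\le\rho'_k\le C\rho_{\delta_k}(\,\cdot-x_k)$ and $\int_\Omega\rho'_k\to1$. Then all eigenvalues of $G_{\delta_k}(x_k)^{-1}\int_\Omega g\rho'_k$ tend to $1$.
\end{lem}

\begin{proof}
Put $A_k=\int H\,d\mu_k$ and $H_k=A_k^{-1/2}HA_k^{-1/2}$. Convergence of functions in this proof is in $L^p(\mu_k)$ for every $p<\infty$. For a fixed vector $v\neq0$, the function $v^*H_kv$ has integral $|v|^2$. It is a constant multiple of $e^{u_k}$, with $u_k$ as in Lemma \ref{scalar}. Hence $v^*H_kv\to|v|^2$, and $H_k\to I$ by polarization.

In particular $\det H_k\to1$. As $\det H_k$ is a constant multiple of $e^\vph$, Lemma \ref{scalar} applied to $\vph$ shows that $1/\det H_k\to1$ too. By Cramer's rule, $A_k^{1/2}gA_k^{1/2}=H_k^{-1}\to I$. So the integrals of $A_k^{1/2}gA_k^{1/2}$ against $\mu_k$ and against $\rho'_k\,dz$ both tend to $I$.
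\end{proof}

\section{Singular Hermitian metrics with vanishing Lelong numbers}\label{smooth}

Averages of Nakano semi-positive metrics need not be semi-positive. For the kernel $\rho_\delta$, however, the defect can be corrected by a scalar weight which is uniformly small.

\begin{prop}\label{local}
In Notation \ref{loc}, there are smooth functions $\chi_\delta$ on $\BB_1$ such that $G_\delta e^{-\chi_\delta}$ is Nakano semi-positive, and $\chi_\delta\to0$ both uniformly on $\BB_1$ and in $C^\infty_{loc}(\BB_1\sm B)$.
\end{prop}

\begin{proof}
Fix $x\in\BB_1$ and $u_1,\dots,u_m\in\BC^r$. The constants below do not depend on $x$, $u$ or $\delta$. Write $\rho(z)=\rho_\delta(z-x)=e^{-\psi(z)}$. The function $\psi$ is strictly psh.

\smallskip
{\it Step 1: The curvature of $G_\delta$.} We follow the computation in \cite{Be09}. Consider $\BC^r$-valued functions on $\Omega$ with the norm $\|s\|^2=\int_\Omega s^*gs\,\rho$. Let $P$ and $P_0$ be the orthogonal projections onto the holomorphic functions and onto the constants. Put $F=\sum\psi_iu_i$. Differentiation under the integral sign and \eqref{N} give
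$$N_{G_\delta}(u)=\int_\Omega\sum\psi_{i\bar j}\,u_j^*gu_i\,\rho-\|F\|^2+\|P_0F\|^2 .$$
The manifold $\Omega\sm B$ has a complete K\"ahler metric, and $\Theta_{g\rho}\ge\levi\psi$ on it. By the $L^2$-estimate of \cite{D82}, the equation $\rdb F'=\rdb F$ has a solution there with $\|F'\|^2$ at most the first integral. Since $g\ge I$, the holomorphic function $F-F'$ extends across $B$. Hence $\|F-PF\|\le\|F'\|$, and
\begin{equation}\label{defect}
N_{G_\delta}(u)\ge-\|PF-P_0F\|^2=-\sup_s|\langle F,s\rangle|^2 .
\end{equation}
Here $s$ runs over the holomorphic functions with $\|s\|=1$ and $\int_\Omega gs\,\rho=0$.

\smallskip
{\it Step 2: The size of $s$.} Take a smooth function $0\le\zeta\le1$ with compact support in $\BB_1$ and $\zeta=1$ on $\BB_{1/2}$. Write $\rho=\rho^0+\rho^1$ with $\rho^0=\zeta(z-x)\rho$. On $\Omega$ we have $\rho^1+|d\rho^1|\le C\delta^{1/2}$ and $\rho\ge C^{-1}\delta^{1/2}$. The Cauchy--Schwarz inequality gives
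\begin{equation}\label{far}
\int_\Omega|gs|\,(\rho^1+|d\rho^1|)\le C\delta^{1/4}.
\end{equation}
The lower bound for $\rho$ also gives $\int_\Omega|s|^2\le C\delta^{-1/2}$. Thus $|s(z)-s(x)|\le C\delta^{-1/4}|z-x|$ on $\BB_2$. Orthogonality to the constants says that
$$\Big(\int g\rho^0\Big)s(x)=-\int g\,(s-s(x))\rho^0-\int gs\,\rho^1 .$$
Since $\int g\rho^0\ge\frac12I$, we get $|s(x)|\le C\delta^{1/4}$ from \eqref{moment} and \eqref{far}. So $|s(z)|\le C(\delta^{1/4}+\delta^{-1/4}|z-x|)$ on $\BB_2$, which implies
\begin{equation}\label{near}
\rho^0|s|\le C\delta^{1/8}\kappa_\delta(z-x),\qquad\kappa_\delta(w):=\zeta(w)(\delta^2+|w|^2)^{-m+1/16}.
\end{equation}
The functions $\kappa_\delta$ are bounded in $L^p$ for some $p>1$.

\smallskip
{\it Step 3: Integration by parts.} By polarization, there are finitely many vectors $v_l$ with $|A|^2\le\sum_l|v_l^*Av_l|^2$ for all complex matrices $A$. Each $p_l=v_l^*Hv_l$ is a bounded non-negative psh function. So $p_l\in W^{1,2}_{loc}$, and $(p_l^2)_{\xi\bar\xi}\ge|(p_l)_\xi|^2$ as measures for every $\xi\in\BC^m$. The bounded psh function $\Psi=\sum p_l^2$ therefore satisfies $|H_\xi|^2\le\Psi_{\xi\bar\xi}$. Applying dominated convergence to $(H+\eta I)^{-1}$ as $\eta\to0$, we see that $g\in W^{1,1}(\Omega)$ and $g_\xi=-gH_\xi g$.

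Write $u=\sum_k\xi_k\ot e_k$, where $e_1,\dots,e_r$ is the standard basis. Since $s^*$ is antiholomorphic,
$$\langle F,s\rangle=-\sum_i\int s^*gu_i\,\rho_i=\sum_k\int s^*g_{\xi_k}e_k\,\rho^0-\sum_i\int s^*gu_i\,\rho^1_i .$$
The last sum is at most $C\delta^{1/4}|u|$ in absolute value, by \eqref{far}. By \eqref{near},
$$\Big|\int s^*g_\xi e_k\,\rho^0\Big|^2\le C\delta^{1/4}\int|g|^4\kappa_\delta(z-x)\,dz\int|H_\xi|^2\kappa_\delta(z-x)\,dz .$$
The first integral on the right is bounded, by H\"older's inequality. Put
$$\Psi_\delta(x)=|x|^2+\int\Psi(x+w)\kappa_\delta(w)\,dw .$$
Then \eqref{defect} yields $N_{G_\delta}(u)\ge-C\delta^{1/4}\sum_k(\Psi_\delta)_{\xi_k\bar\xi_k}$. As $\Psi_\delta$ is psh and $G_\delta\ge\frac12I$, this gives $\Theta_{G_\delta}\ge-2C\delta^{1/4}\levi\Psi_\delta$. The smooth functions $\Psi_\delta$ are uniformly bounded on $\BB_1$, and they are bounded in $C^\infty_{loc}(\BB_1\sm B)$. So we can take $\chi_\delta=2C\delta^{1/4}\Psi_\delta$.
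\end{proof}

Next we glue. There is no regularized maximum of matrices, and we know only that the local metrics are close in $C^0$. This turns out to be sufficient.

\begin{prop}\label{glue}
Let $U_\alpha\Subset Y$ be finitely many open sets. Let $\theta_\alpha\ge0$ be smooth functions with compact support in $U_\alpha$ and with $\sum\theta_\alpha=1$ on an open set $W$. Fix a continuous real $(1,1)$-form $\gamma$ and a smooth metric $g_0$ on $E$. There are constants $\lambda_0,C_1,C_2,C_3>0$ with the following property.

Let $0<\lambda<\lambda_0$, and let $g_\alpha$ be smooth metrics on $E|_{U_\alpha}$ with $\Theta_{g_\alpha}\ge\gamma$ and with $g_\alpha\le e^\lambda g_\beta$ on $U_\alpha\cap U_\beta$. Put
$$\sigma_{\alpha\beta}=\tr(g_\alpha^{-1}g_\beta)+\tr(g_\beta^{-1}g_\alpha)-2r,\qquad\vph_\alpha=-\log\frac{\det g_\alpha}{\det g_0},$$
$$G=\sum\theta_\alpha g_\alpha,\qquad\Sigma=\sum\theta_\alpha\theta_\beta\sigma_{\alpha\beta},\qquad\Phi=\log\sum\theta_\alpha e^{\vph_\alpha}.$$
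Then $\widetilde g=G\exp(-C_1\lambda^{-1/2}\Sigma-C_2\lambda^{1/2}\Phi)$ satisfies $\Theta_{\widetilde g}\ge\gamma-C_3\lambda^{1/2}\w$ on $W$.
\end{prop}

The function $\sigma_{\alpha\beta}$ is Donaldson's distance \cite{Do}, and $\Phi$ is the gluing function of \cite[\S3]{D92}.

\begin{proof}
We use the inequality $|d\theta|^2\le C\theta$, valid for every compactly supported smooth function $\theta\ge0$. At a given point of $U_\alpha\cap U_\beta$, take a holomorphic frame in which $g_\beta=I$ and $dg_\beta=0$ at that point. Put $b_{\alpha\beta}(\xi)=|(g_\alpha)_\xi|^2$, using the Hilbert--Schmidt norm. This defines a semi-positive $(1,1)$-form $b_{\alpha\beta}$. Put $b=\sum\theta_\alpha\theta_\beta b_{\alpha\beta}$.

\smallskip
{\it Step 1: The curvature of $G$.} At a point of $W$, choose $\beta$ with $\theta_\beta$ maximal, and use the frame above. Put $w_\alpha=\sum_i(g_\alpha)_iu_i$. From \eqref{N} and $\sum_\alpha(\theta_\alpha)_{i\bar j}=0$ we get
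$$N_G(u)\ge\sum\theta_\alpha N_{g_\alpha}(u)-C\sum\big(\theta_\alpha|w_\alpha|^2+\theta_\alpha^{1/2}|w_\alpha||u|\big)-C\lambda|u|^2 .$$
We have $2\theta_\alpha^{1/2}|w_\alpha||u|\le\lambda^{-1/2}\theta_\alpha|w_\alpha|^2+\lambda^{1/2}|u|^2$. For $u=\sum\xi_k\ot e_k$, we also have $|w_\alpha|^2\le r\sum_kb_{\alpha\beta}(\xi_k)$. Since $\theta_\beta$ is bounded from below,
\begin{equation}\label{g1}
\Theta_G\ge\gamma-C\lambda^{1/2}\w-C\lambda^{-1/2}b .
\end{equation}

\smallskip
{\it Step 2: Control of $b$.} The eigenvalues of the curvature endomorphism $\Theta^\alpha_{\xi\bar\xi}$ of $g_\alpha$ are at least $-C|\xi|^2$. Its operator norm is therefore at most $R_\alpha(\xi)$, where $R_\alpha=\levi\vph_\alpha+C\w\ge0$. Put $R=\sum\theta_\alpha R_\alpha$.

For any pair $\alpha,\beta$, use the frame above and write $S=g_\alpha$ and $A=(g_\alpha)_\xi$. At the chosen point,
$$(g_\alpha)_{\xi\bar\xi}=-S\Theta^\alpha_{\xi\bar\xi}+A^*S^{-1}A,\qquad(g_\alpha^{-1})_{\xi\bar\xi}=\Theta^\alpha_{\xi\bar\xi}S^{-1}+S^{-1}AS^{-1}A^*S^{-1}.$$
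The same formulas hold for $g_\beta$ with $S=I$ and $A=0$. Hence $(\sigma_{\alpha\beta})_\xi=\tr((I-S^{-2})A)$ and
$$(\sigma_{\alpha\beta})_{\xi\bar\xi}=|S^{-1/2}A|^2+|S^{-1}AS^{-1/2}|^2+\tr\big((S-S^{-1})(\Theta^\beta_{\xi\bar\xi}-\Theta^\alpha_{\xi\bar\xi})\big).$$
For small $\lambda$, this gives $0\le\sigma_{\alpha\beta}\le C\lambda^2$, $\ |(\sigma_{\alpha\beta})_\xi|\le C\lambda\,b_{\alpha\beta}(\xi)^{1/2}$, and
$$\levi\sigma_{\alpha\beta}\ge b_{\alpha\beta}-C\lambda(R_\alpha+R_\beta).$$
By the Leibniz rule and the Cauchy--Schwarz inequality,
\begin{equation}\label{g2}
\levi\Sigma\ge\tfrac12b-C\lambda R-C\lambda\w .
\end{equation}

\smallskip
{\it Step 3: Control of $R$.} We have $|\vph_\alpha-\Phi|\le r\lambda$ on $U_\alpha\cap W$, and $\theta_\alpha\levi\log\theta_\alpha\ge-C\w$ where $\theta_\alpha>0$. Convexity of $\log\sum e^{t_\alpha}$ gives
\begin{equation}\label{g3}
\levi\Phi\ge\sum_{\theta_\alpha>0}\theta_\alpha e^{\vph_\alpha-\Phi}\,\levi(\vph_\alpha+\log\theta_\alpha)\ge\tfrac12R-C\w
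\end{equation}
on the dense open set where each $\theta_\alpha$ is positive or locally zero. The outer inequality holds on $W$ by continuity.

Now choose $C_1$ so that \eqref{g2} absorbs the term with $b$ in \eqref{g1}. Then choose $C_2$ so that \eqref{g3} absorbs the resulting multiple of $\lambda^{1/2}R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Take $W\Subset W'\Subset Y$. Cover $\overline{W'}$ by the unit balls $U_\alpha$ of finitely many small charts $\BB_4$. We choose them so that each chart has a smooth function $q_\alpha$ with $\gamma-\ep\w\le\levi q_\alpha\le\gamma$, and a frame in which the matrix $g^\alpha$ of $ge^{q_\alpha}$ is at least $I$. Apply Proposition \ref{local} to $g^\alpha$. The metrics
$$g_{\alpha,\delta}=G_{\alpha,\delta}\,e^{-\chi_{\alpha,\delta}-q_\alpha}$$
satisfy $\Theta\ge\gamma-\ep\w$ on $U_\alpha$, and they tend to $g$ in $C^\infty_{loc}(U_\alpha\sm B)$.

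We claim that the eigenvalues of $g_{\alpha,\delta}^{-1}g_{\beta,\delta}$ tend to $1$ uniformly on $U_\alpha\cap U_\beta$. Let $x_k\in U_\alpha\cap U_\beta$ and $\delta_k\to0$. On the overlap of the charts, $g^\beta=T^*g^\alpha T$ with $T$ smooth and invertible. In the integral defining $G_{\beta,\delta_k}(x_k)$, discard the complement of a ball of small fixed radius around $x_k$, and replace $T(z)$ by $T(x_k)$. By \eqref{moment}, the error is $O(\delta_k^{1/2})$, while $G_{\beta,\delta_k}\ge\frac12I$. What remains is $T(x_k)^*\big(\int g^\alpha\rho'_k\big)T(x_k)$, where $\rho'_k$ is the truncated $\beta$-kernel written as a density in the $\alpha$-coordinates. The change of coordinates is bi-Lipschitz, so Lemma \ref{compare} applies and proves the claim.

For each small $\lambda$ and all $\delta<\delta(\lambda)$, Proposition \ref{glue} now gives a smooth metric $\widetilde g_{\lambda,\delta}$ on $E|_{W'}$ with $\Theta\ge\gamma-2\ep\w$. In $C^\infty_{loc}(W'\sm B)$ we have
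$$\lim_{\lambda\to0}\lim_{\delta\to0}\widetilde g_{\lambda,\delta}=\lim_{\lambda\to0}g\cdot(\det g/\det g_0)^{C_2\sqrt\lambda}=g .$$
Fix a smooth function $0\le\zeta\le1$ with compact support in $W'\sm B$ and $\zeta=1$ on $W\sm U$. Put $g_\ep=\zeta g+(1-\zeta)\widetilde g_{\lambda,\delta}$. For suitable $\lambda$ and $\delta$, this metric is as close to $g$ as we wish in $C^2$ on the support of $\zeta$. Then $\Theta_{g_\ep}\ge\gamma-2\ep\w$ on all of $W$.
\end{proof}

\section{Hodge metrics on the graded pieces}\label{main}

We prove Theorem \ref{mt}\,(2) and (3) in a slightly more general form. In this section we assume only that $\Theta_h\ge f^*\gamma$, where $\gamma$ is a continuous real $(1,1)$-form on $Y$.

If $q$ is a local smooth function on $Y$ with $\levi q\le\gamma$, then $he^{q\circ f}$ is Nakano semi-positive. Replacing $h$ by this metric multiplies all Hodge metrics by $e^q$. We can also make $\levi q$ as close to $\gamma$ as we wish near a given point. So all local statements reduce to the case $\gamma=0$. In particular, $F=R^if_*(\CI_D\ot M^*)$ is locally free.

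The natural map $F\to R^i(fe)_*(V^\bullet,M^*)$ is an isomorphism over $Y_0$. This follows from Lemma \ref{ss} and from \eqref{desc} with $S$ a point. Taking preimages of the filtration defined by the spectral sequence, we obtain a filtration of $F$ by coherent subsheaves. Over $Y_0$ they are subbundles, with $\Gr^pF=E_2^{p,i-p}$.

If $f$ is K\"ahler, we fix relative K\"ahler forms on the $V^p$ over $Y_0$ and obtain metrics on $\Gr^pF|_{Y_0}$. Suppose instead that $D=\emptyset$ and $i=n$. The fibers of $V^p$ over $Y_0$ then have dimension at most $n-p$, so the dual of $E_1^{p,n-p}$ consists of holomorphic forms of top degree. Their norm does not involve a K\"ahler form. So the metrics on $\Gr^pF|_{Y_0}$ are globally defined in this case too.

\begin{prop}\label{filt}
The filtration of $F|_{Y_0}$ extends to a filtration of $F$ by subbundles. The metrics on the bundles $(\Gr^pF)^*$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{reg}.
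\end{prop}

\begin{proof}
The statement is local, so we assume that $\gamma=0$ and that $F$ is trivial. Condition (a) is part of Lemma \ref{ss}.

\smallskip
{\it Step 1: Discs.} Let $\tau$ be a test disc. The filtration on $\Delta^*$ extends uniquely to a filtration of $\tau^*F=F^i_\tau$ by subbundles. Let $s_1,\dots,s_r$ be a frame of $\Gr^p\tau^*F$, and put $\vph_\tau=\log|s_1\wedge\dots\wedge s_r|^2$. We claim that the $s_k$ have bounded norm near $0$, so that $\vph_\tau$ is subharmonic, and that $\nu(\vph_\tau,0)=0$.

Suppose first that $\tau$ is split. Proposition \ref{disc}\,(2) gives $t\widetilde F\subset\tau^*F\subset\widetilde F$. Both filtrations are saturated, so
$$t\Gr^p\widetilde F\subset\Gr^p\tau^*F\subset\Gr^p\widetilde F .$$
Thus the $s_k$ are bounded, by Proposition \ref{disc}\,(1). Define $\widetilde\vph$ in the same way as $\vph_\tau$ from a frame of $\Gr^p\widetilde F$, and let $u_1,\dots,u_r$ be the dual frame. Then $e^{-\widetilde\vph/r}\le\sum|u_k|^2$ is integrable, so $\nu(\widetilde\vph,0)\le2r$. The inclusions above give $\nu(\vph_\tau,0)\le4r$.

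For general $\tau$, apply this to $\tau_N$. We obtain boundedness, and $N\nu(\vph_\tau,0)\le4r$ for arbitrarily large $N$. This proves the claim.

\smallskip
{\it Step 2: A modification of $Y$.} The coherent filtration defines a meromorphic map from $Y$ to a flag manifold. Let $\Gamma$ be its graph and $Y'\to\Gamma$ a projective resolution. Let $\mu:Y'\to Y$ be the projection, and put $B'=\mu^{-1}(B)$. Then $\mu^*F$ is filtered by subbundles. Denote its graded pieces by $Q^p$.

Around any point of $Y'$, choose a small polydisc $\Delta^{m-1}\times\Delta$ such that $B'$ does not meet $\overline\Delta{}^{m-1}\times\rd\Delta$. Each vertical disc meets $B'$ in a finite set. For a local section $s$ of $Q^p$, the function $|s|^2$ is psh outside $B'$. By Step 1, it is bounded on each vertical disc. The maximum principle then bounds it by its supremum over $\overline\Delta{}^{m-1}\times\rd\Delta$. This proves (b) for $(Q^p)^*$.

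The Lelong number of a psh function at a point is at most that of its restriction to a smooth disc through the point. So Step 1 also gives (c) for $(Q^p)^*$.

\smallskip
{\it Step 3: Descent to $Y$.} By Theorem \ref{reg} in rank one, each $(\det Q^p)^{-1}$ has non-negative degree on every compact curve $C\subset Y'$. If $\mu(C)$ is a point, these degrees add up to zero, and so they all vanish. The Pl\"ucker line bundles then have degree zero on $C$, so $C$ is mapped to a point of the flag manifold. The fibers of $\mu$ are connected and projective. Hence $\Gamma\to Y$ is finite and bimeromorphic, and thus an isomorphism. We may therefore take $Y'=Y$ in Step 2.
\end{proof}

\begin{lem}\label{ext}
Let $0\to S\to E\to Q\to0$ be an exact sequence of vector bundles. Suppose that $S$ and $Q$ have smooth metrics with $\Theta\ge\gamma-\ep\w$ on each $W\Subset Y$, for each $\ep>0$. Then so does $E$.
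\end{lem}

\begin{proof}
Choose such metrics $g_S$ and $g_Q$ near $\overline W$, and a smooth splitting. Using the metric $\eta^2g_S\oplus g_Q$ is equivalent to using $g_S\oplus g_Q$ and multiplying the off-diagonal part of $\rdb_E$ by $\eta$. As $\eta\to0$, the curvature thus tends to that of $S\oplus Q$, uniformly on $\overline W$.
\end{proof}

\begin{thm}\label{twist}
In Theorem \ref{mt}\,{\rm(2)}, assume $\Theta_h\ge f^*\gamma$ in place of $\Theta_h\ge0$. Then, for each $W\Subset Y$ and each $\ep>0$, the bundle $E|_W$ has a smooth metric with $\Theta\ge\gamma-\ep\w$. The assertion of Theorem \ref{mt}\,{\rm(3)} holds for these metrics.
\end{thm}

\begin{proof}
We work over a relatively compact connected neighborhood of $\overline W$. By Proposition \ref{filt} and Theorem \ref{reg}, the bundle $E=F^*$ is an iterated extension of bundles which have such metrics. Lemma \ref{ext} gives the first assertion. In the situation of (3), we can take $V^\bullet=V^0=X$ over $Y\sm B$. The filtration then has one step, and Theorem \ref{reg} applies to the Hodge metric on $E$ itself.
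\end{proof}

The case $\gamma=0$ completes the proof of Theorem \ref{mt}.

\begin{proof}[Proof of Corollary \ref{wss}]
The map $f$ is flat and $X$ is Gorenstein. The restriction of $f$ over a general curve through a given point $y$ is again weakly semi-stable (see \cite[\S2]{FT}). So $X_y$ is smooth or is the reduced boundary of a toroidal embedding. It is Du Bois by \cite[Theorem 1.4]{KK}, applied to the local toric models. Now use Theorem \ref{mt} with $D=\emptyset$ and $i=n-q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Let $A$ be an ample line bundle on $Y$, with curvature form $\w>0$.

(1) A multiple of $L$ is the pull-back of a nef and relatively ample line bundle on a projective scheme over $Y$. Hence $L+\ep f^*A$ is semi-ample for each rational $\ep>0$. So $L$ has a smooth metric with $\Theta\ge-\ep f^*\w$, and Theorem \ref{twist} applies.

(2) For small rational $\eta>0$, the class $L-\eta f^*A$ is ample. Apply Theorem \ref{twist} with $\gamma=\eta\w$ and $\ep<\eta$.

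(3) Semi-log canonical singularities are Du Bois \cite[Corollary 6.32]{Ko}. The divisor $K_{X/Y}$ is $f$-ample. It is also nef, since the direct images of its sufficiently divisible multiples are nef \cite{Fn18}. Apply (1) to $L=(k-1)K_{X/Y}$ with $i=n$.
\end{proof}

\section{Around Nakano nefness}\label{ex}

We first show that Nakano nefness cannot be improved to semi-positivity, even on the tautological line bundle.

\begin{prop}\label{sharp}
There is a weakly semi-stable family $f:X\to Y$ of curves of genus two over a smooth projective variety such that, for $E=f_*K_{X/Y}$, the line bundle $\CO_{\BP(E)}(1)$ has no semi-positive metric with locally bounded weights. In particular, $E$ has no smooth Griffiths semi-positive metric.
\end{prop}

\begin{proof}
Let $C$ be an elliptic curve. Let $\beta:S\to C\times C$ be the blow-up of $(0,0)$, with exceptional curve $e_0$, and let $p:S\to C$ be the second projection. Put $\Sigma_0=\{0\}\times C$, and let $\Sigma_1$ be the diagonal. Their strict transforms $\Sigma'_0$ and $\Sigma'_1$ are disjoint sections of $p$. Gluing them gives a family $X_C\to C$ of stable curves of genus two. Its Hodge bundle is $E_C=p_*K_{S/C}(\Sigma'_0+\Sigma'_1)$, and the residue gives an exact sequence
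$$0\to\CO_C\to E_C\to\CO_C\to0 .$$
We have $K_{S/C}+\Sigma'_0+\Sigma'_1=\beta^*(\Sigma_0+\Sigma_1)-e_0$, and $\Sigma_0+\Sigma_1$ is a principal polarization. Hence $h^0(E_C)\le1$, and the sequence does not split. By \cite[Example 1.7]{DPS}, the curvature of every semi-positive singular metric on $\CO_{\BP(E_C)}(1)$ is the current of integration over a section.

Let $Y$ be Looijenga's smooth projective finite cover of $\overline{\mathcal M}_2$ \cite{Lo}, and let $f:X\to Y$ be its family of stable curves. The boundary of $Y$ has normal crossings, and the nodes have local equations $xy=t_j^{k}$. So $f$ is weakly semi-stable, and $X$ has quotient singularities. There are a finite cover $C'\to C$ by a smooth curve and a map $C'\to Y$ such that the two families on $C'$ are isomorphic.

Suppose that $\CO_{\BP(E)}(1)$ has a semi-positive metric with locally bounded weights. Pull it back to $\BP(E_{C'})$, and average its weights over the fibers of the finite map $\BP(E_{C'})\to\BP(E_C)$. This gives a semi-positive metric with locally bounded weights on $\CO_{\BP(E_C)}(1)$, which is a contradiction.
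\end{proof}

The family $X_C\to C$ also shows that the filtration in Proposition \ref{filt} is necessary. Its fibers are Du Bois, but $E_C$ has no semi-positive singular metric with vanishing Lelong numbers. The last two examples concern the hypotheses of Theorem \ref{mt}.

\begin{exmp}
It is not enough that $M$ be Nakano nef. Let $C$ be an elliptic curve, and let $f:X=C\times\BP^1\to Y=\BP^1$ be the projection. A generator of $H^1(C,\CO_C)$ and a basis of $H^0(\BP^1,\CO(1))$ define an extension
$$0\to f^*\CO(1)\to M\to\CO_X^{\oplus2}\to0 .$$
The bundle $M$ is Nakano nef by Lemma \ref{ext}. The connecting map $\CO^{\oplus2}\to\CO(1)$ on $\BP^1$ is the evaluation map. So $f_*(K_{X/Y}\ot M)=f_*M$ has the quotient $\CO(-1)$, and it is not nef.
\end{exmp}

\begin{exmp}
For $i<n$, it is not enough that $f$ be locally K\"ahler. Let $a:A\to Y$ be a smooth non-isotrivial family of polarized abelian varieties over a compact curve, and put $\Lambda=R^1a_*\mathbb Z$. For an elliptic curve $C$, the family $f:X=\Lambda^*\ot_{\mathbb Z}C\to Y$ is locally trivial, with a power of $C$ as fiber. The bundle $R^1f_*\CO_X\cong\Lambda\ot\CO_Y$ contains the subbundle $a_*\Omega^1_{A/Y}$, which has positive degree. Hence its dual is not nef.
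\end{exmp}

\end{document}
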